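# On the Round Complexity of Maximum Coverage in MapReduce

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study maximum coverage in the MapReduce model when the input has size $N$ and each machine has memory $N^\delta$, so that even the solution need not fit on one machine. Earlier round lower bounds for this problem apply only to algorithms that route their computation through a coordinator.

Our main result is a conditional lower bound that places no restriction on how the machines communicate. Assume the one-cycle versus two-cycles conjecture and $\mathsf{NP}\not\subseteq\mathsf{P/poly}$, and let $\varepsilon=\log^{-a}N$ for a constant $a>0$. Then a polynomial-time algorithm that works for every $\delta>0$ needs essentially $\min\{1/\sqrt\varepsilon,\log N\}$ rounds to achieve ratio $1-1/e-\varepsilon$, even if it only estimates the optimum. We complement this with an algorithm that achieves $1-1/e-\varepsilon$ in $O(\sqrt{\log N}\log\log N)$ rounds for every constant $\varepsilon$. Hence every constant ratio below $1-1/e$ is attainable in sublogarithmically many rounds, while the greedy ratio itself is not.

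## 1 Introduction

In the *maximum coverage* problem we are given $m$ subsets of $[n]$ and an integer $k$, and we seek $k$ sets with the largest union. The greedy algorithm achieves ratio $1-1/e$, and any better constant is NP-hard [13]. Since greedy picks its sets one at a time, much work has asked how closely it can be matched in few rounds of parallel computation [1, 5, 8, 9, 12].

Assadi and Khanna [1] determined the tradeoff between rounds, communication and approximation in the coordinator model. They deduced a MapReduce lower bound for *sketch-and-update* algorithms, in which one designated machine combines the summaries of all the others. General MapReduce algorithms have no such bottleneck. When $k$ exceeds the memory of a machine, no machine can even hold the solution.

Little is known in this regime. The known algorithms use at least logarithmically many rounds. An unconditional superconstant lower bound would separate $\mathsf{NC}^1$ from $\mathsf P$ [27], so lower bounds are usually based on the conjecture that telling one cycle from two takes logarithmically many rounds [29]. This leads to the following question: *how many rounds does an arbitrary MapReduce algorithm need in order to approach the greedy ratio?*

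### 1.1 Our Contributions

An algorithm is *fully scalable* if it can be run with memory $N^\delta$ per machine for every constant $\delta>0$. It is *efficient* if its local computations take polynomial time.

> **Result 1.** Assume the one-cycle versus two-cycles conjecture and $\mathsf{NP}\not\subseteq\mathsf{P/poly}$. Consider an efficient, fully scalable algorithm that estimates the maximum coverage within a factor $1-1/e-\log^{-a}N$.
> 1. If $0<a\le 2$, it cannot run in $O(\log^bN)$ rounds for any $b<a/2$.
> 2. If $a>2$, it cannot run in $o(\log N)$ rounds.

To our knowledge, this is the first polylogarithmic lower bound for approximating maximum coverage that applies to general MapReduce algorithms. The conjecture gives logarithmic bounds for problems whose exact solution is hard for logarithmic space [26]. For approximate matching and vertex cover, the lifting method of Ghaffari, Kuhn and Uitto [15] gives $\Omega(\log\log N)$ rounds, for component-stable algorithms only (see also [10]). For $(1+\varepsilon)$-approximate metric spanning trees the known bound is $\Omega(\log(1/\varepsilon))$ [3].

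The closest result in spirit is that of Li, Liu and Vondrák [22]. They show that submodular maximization needs a number of adaptive rounds that is polynomial in $1/\varepsilon$. Their proof hides the function behind a value oracle, whereas our set system is given explicitly.

We prove Result 1 through a framework that turns an interactive proof into a set system. Its main new ingredient is a way to perform $\log^{1-\gamma}N$ steps of the sumcheck protocol, for any constant $\gamma>0$, inside one layer of sets.

Our second result shows that constant ratios below $1-1/e$ are strictly easier.

> **Result 2.** For every constant $\varepsilon>0$, there is an efficient, fully scalable algorithm that achieves ratio $1-1/e-\varepsilon$ in $O(\sqrt{\log N}\log\log N)$ rounds, for all $k$.

The algorithms of [8, 9] and the low-adaptivity algorithms of [5, 12] use at least logarithmically many rounds, and [8] also uses memory $\widetilde O(n)$ per machine. With only a value oracle, $\Omega(\log m/\log\log m)$ adaptive rounds are necessary for general submodular functions [6].

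**What we do not prove.** Result 1 says nothing for constant $\varepsilon$, where a $\mathrm{poly}(\log\log N)$-round algorithm remains possible. It also excludes only memory $N^\delta$ for a small $\delta$ that depends on $a$ and $b$.

## 2 Preliminaries

**Notation.** The size of an instance is $N=n+m+\sum_S|S|$, and its optimal value is $\mathrm{opt}$. A *weighted set system* is a probability space of elements together with a finite family of events, called sets. For nonnegative weights $y$ on the sets, we write $|y|=\sum_Sy_S$. The *load* of an element $v$ is $y(v)=\sum_{S\ni v}y_S$.

### 2.1 The MapReduce Model

There are $\mathrm{poly}(N)$ machines with $O(N^\delta)$ words of memory each [20]. In a round, each machine computes locally and then sends and receives at most that many words. Algorithms may err with probability $1/3$. Sorting, prefix sums, broadcast and concurrent table lookups take $O(1)$ rounds [18]. An algorithm *estimates* the optimum within a factor $\alpha$ if it outputs a number in $[\alpha\cdot\mathrm{opt},\mathrm{opt}]$.

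We use the conjecture in the following form. As in [27], it covers non-uniform algorithms.

**Conjecture 2.1.** For every constant $C$, an algorithm with $\nu^C$ machines of memory $\sqrt\nu$ needs $\Omega(\log\nu)$ rounds, for all large even $\nu$, to distinguish one cycle of length $\nu$ from two cycles of length $\nu/2$.

### 2.2 Quadratic Circuits

A *quadratic circuit* of width $w$ and depth $r$ consists of a vector $V_0\in\mathbb F_2^w$ and tables $C_1,\dots,C_r:[w]^3\to\mathbb F_2$. It defines
$$V_t(g)=\sum_{u,u'}C_t(g,u,u')\,V_{t-1}(u)\,V_{t-1}(u').$$
To *evaluate* the circuit is to compute $V_r$.

**Fact 2.2.** The cycle problem reduces in $O(1)$ rounds to evaluating a quadratic circuit of width $4\nu^2$ and depth $\lceil\log\nu\rceil$.

*Proof.* Map each of the $2\nu$ directed edges to the next directed edge on its cycle, but keep the edges entering vertex 1 fixed. The graph is connected if and only if $\nu$ or more iterations send every edge to a fixed one. A single layer squares the matrix of this map. ∎

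### 2.3 Label Cover

A label cover instance is a bipartite multigraph with a partial map $\pi_e$ on labels for each edge $e$. A labeling satisfies $e$ if $\pi_e$ maps the label of its left endpoint to that of its right endpoint. The *value* is the largest fraction of edges that a labeling satisfies.

**Fact 2.3** (Dinur and Steurer [11]). For every constant $C$, there is a polynomial-time reduction from SAT to label cover with the following guarantee. Satisfiable formulas yield value 1, and unsatisfiable formulas of length $\lambda$ yield value at most $\log^{-C}\lambda$.

## 3 Technical Overview

**Lower Bound (Result 1).** We start from an interactive proof for a circuit, following the sumcheck protocol [24] and its layer-by-layer use in [17]. Sets represent messages of the prover. Consecutive messages are tied together by a random subset of the possible answers, as in Lund and Yannakakis [25].

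If the statement is true, the honest messages partition the universe. If it is false and the proof has $T$ steps, every fractional solution is unbalanced by $\Omega(1/T)$. A product with Feige's construction [13] turns this imbalance into a loss of $\Omega(1/T^2)$ *below* $1-1/e$. Circuits and proof systems have been encoded in linear programs before [19, 28].

One layer of the circuit needs nearly $\log N$ sumcheck steps, so this argument alone proves nothing for $a<2$. We therefore compress many steps into one. A set holds an entire transcript, and an element holds random hash functions that derive the challenges from the messages, as in the Fiat–Shamir transformation [14].

Two ideas make the compression sound. First, the challenges are min-hashes [7]. If a false message agrees with the true one on its own challenges, then the true message has unusually small hash values, which happens for few elements. Second, we color the steps so that no step depends on a challenge of its own color. An element hashes the steps of only one color. This lets the honest transcripts partition the elements exactly.

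**Upper Bound (Result 2).** We maximize a smooth relaxation by small multiplicative updates, in the style of Awerbuch and Khandekar [2]. Since the weights change slowly, the samples for $\Theta(\sqrt{\log N})$ consecutive steps can be drawn in advance. These steps are then simulated together by graph exponentiation [21], following the sparsification method of Ghaffari and Uitto [16].

## 4 A Framework for Turning Proofs into Set Systems

### 4.1 The Formal Description of the Framework

Fix a finite alphabet $\Sigma$. A *query set* is a finite set $A$ with a function $\mathrm{val}:A\to\Sigma$ that gives the true answers. A test reduces a claim about one query to a claim about another.

**Definition 4.1 (Test).** A test from $A$ to $A'$ has a finite set $R$ of *coins*. For each $x\in A$ it has:

- A probability space of *probes*. Each probe $\omega$ has a *child* $\mathrm{ch}(\omega)\in A'$.
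- A finite set of *certificates*. Each certificate $\sigma$ has a coin and a claim $\mathrm{out}(\sigma)\in\Sigma$. It *matches* a set of probes of probability exactly $1/|R|$. For each matching probe it makes an assertion $\mathrm{say}_\sigma(\omega)\in\Sigma$.

The test has *error* $\eta$ if the following hold.

1. **Uniformity.** For uniform $x$, the child of a random probe is uniform in $A'$.
2. **Completeness.** For each $x$ there is one *honest* certificate per coin, and almost every probe matches exactly one of these. Honest certificates claim $\mathrm{val}(x)$ and assert $\mathrm{val}(\mathrm{ch}(\omega))$.
3. **Soundness.** For each $x$ there is a set of *bad* probes, of probability at most $\eta$, such that every $\sigma$ with $\mathrm{out}(\sigma)\ne\mathrm{val}(x)$ satisfies
$$\Pr\big[\omega\text{ is not bad and }\mathrm{say}_\sigma(\omega)=\mathrm{val}(\mathrm{ch}(\omega))\;\big|\;\omega\text{ matches }\sigma\big]\le\eta .$$

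We can multiply $|R|$ by any integer without affecting these properties. To do so, add a tag to each coin and certificate, add a uniform tag to each probe, and require equal tags for a match.

Suppose that for $j=1,\dots,T$ we have a test from $A_j$ to $A_{j-1}$ with coins $R_j$. For level 0, fix a set $R_0$ and create one certificate per query $x\in A_0$ and coin, claiming $\mathrm{val}(x)$. We call these certificates honest too. A pair in $A_j\times R_j$ is a *slot*, and we assume that every level has the same number $\Lambda$ of slots. Finally, fix a target $z^\star\in\Sigma$.

> **The weighted set system $\mathcal G$.**
>
> There is one set for each level $j$, query $x\in A_j$ and certificate for $x$. At level $T$ we keep only the certificates that claim $z^\star$. A random element has one of the following $T+1$ equally likely types.
>
> - **Link $j$, for $0\le j<T$.** Choose a uniform $x\in A_{j+1}$, a probe $\omega$ for $x$, a uniform coin in $R_j$, and a uniform subset $U\subseteq\Sigma$. The element lies in two kinds of sets:
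>   - each certificate $\sigma$ for $x$ that matches $\omega$ and has $\mathrm{say}_\sigma(\omega)\in U$;
>   - each certificate $\sigma'$ for $\mathrm{ch}(\omega)$ that has the chosen coin and $\mathrm{out}(\sigma')\notin U$.
> - **End.** Choose a uniform slot from levels $0$ and $T$. The element lies in all sets of this slot.

**Theorem 1.** Suppose that all tests have error $\eta\le 1/(4(T+1))$ and that $\mathrm{val}$ equals a constant $z$ on $A_T$. Let $k_0=(T+1)\Lambda$.

1. If $z=z^\star$, then some $k_0$ sets of $\mathcal G$ cover almost every element.
2. If $z\neq z^\star$, then every $y\ge0$ with $|y|\le k_0$ satisfies
$$\mathbb E_v\big[1-e^{-y(v)}\big]\le 1-\frac1e-\frac1{350(T+1)^2}.$$

### 4.2 Correctness of the Framework: Proof of Theorem 1

For the first part, take the honest set of each slot. These cover the end elements. A link element is covered from level $j+1$ if $\mathrm{val}(\mathrm{ch}(\omega))\in U$, and from level $j$ otherwise.

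For the second part, we may assume $|y|=k_0$. Each set meets two types of elements and contains a $1/(2\Lambda)$ fraction of each. So every set has measure $1/k_0$, and $\mathbb E\,y(v)=1$.

Let $D=\mathbb E|y(v)-1|$. Let $D_j$ and $D_{\rm end}$ be the same expectation conditioned on the type of $v$. Let $\Lambda M_j$ be the total weight at level $j$, and let $\Lambda p_j$ be the part of it on certificates with true claims.

**Claim 4.2.** $p_j\le p_{j+1}+\eta M_{j+1}+\eta+2D_j$.

*Proof.* Fix all choices in link $j$ except $U$, and let $z'=\mathrm{val}(\mathrm{ch}(\omega))$. Let $W^+$ be the weight of the matching certificates for $x$ that assert $z'$. Let $W^-$ be the weight of the certificates in the chosen slot of level $j$ that claim $z'$. Put $\xi=\mathbb E_U|y(v)-1|$.

Adding $z'$ to $U$ changes the load by $W^+-W^-$, so $W^-\le W^++2\xi$. The load is at least $W^-$ whenever $z'\notin U$, so also $W^-\le1+2\xi$. Using the second bound on bad probes and the first on the others gives
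$$p_j=\mathbb E\,W^-\le \mathbb E\big[W^+\cdot\mathbf 1[\omega\text{ is not bad}]\big]+\eta+2D_j .$$
A certificate $\sigma$ of level $j+1$ contributes at most $y_\sigma/\Lambda$ to the last expectation. If its claim is false, it contributes at most $\eta y_\sigma/\Lambda$, by soundness. ∎

The mean load on the end elements of level 0 is $p_0$, so $p_0\ge1-2D_{\rm end}$. Also $p_T=0$ and $\sum_jM_j=T+1$. Summing Claim 4.2 over $j$ gives $1\le 2(T+1)(D+\eta)$, and hence $D\ge 1/(4(T+1))$.

Let $s=1-y(v)$ and $s_+=\max\{s,0\}$. Then $\mathbb E s=0$ and $\mathbb E s_+=D/2$. Since $e^s\ge1+s+s_+^2/2$, we get $\mathbb E\,e^{-y(v)}\ge(1+D^2/8)/e$. The theorem follows because $128e<350$. ∎

## 5 A MapReduce Lower Bound for Maximum Coverage

The following theorem formalizes Result 1.

**Theorem 2.** For all constants $0<b<a/2$ there is a $\delta>0$ with the following property. Suppose that an efficient algorithm with memory $N^\delta$ estimates the maximum coverage within $1-1/e-\log^{-a}N$ in $\rho(N)$ rounds, where $\rho$ is nondecreasing and polynomially bounded. Then at least one of the following holds.

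1. $\mathsf{NP}\subseteq\mathsf{P/poly}$.
2. For infinitely many even $\nu$, a non-uniform algorithm with $\mathrm{poly}(\nu)$ machines of memory $\sqrt\nu$ evaluates quadratic circuits of width $\nu^3$ and depth $\lceil\log^b\nu\rceil$ in $\rho(\mathrm{poly}(\nu))+O(1)$ rounds, with error at most $1/\nu$.

To derive Result 1, let $a\le2$ and $\rho(N)=O(\log^{b_0}N)$ with $0\le b_0<a/2$. Choose $b\in(b_0,a/2)$ and evaluate the circuit of Fact 2.2 in pieces of depth $\lceil\log^b\nu\rceil$. This takes $O(\log^{1-b+b_0}\nu)=o(\log\nu)$ rounds, contrary to Conjecture 2.1. If $a>2$, take $b=1$.

**Parameters.** Let $\nu$ be large and $L=\log\nu$. Fix a constant integer $h$ with $b+4/h<a/2$, and set
$$c=\big\lceil L^{1/(h+2)^2}\big\rceil,\qquad B=c^h,\qquad d=B^h,\qquad \eta=L^{-a}.$$
Then $d\ge L^{1-4/h}$ and $d\,c^{4h+4}=O(L)$.

Let $\mathbb F$ be a field of characteristic two and size $q\in[L^{a+3},2L^{a+3})$, and fix $H\subseteq\mathbb F$ of size $c$. Let $\mu$ be the least multiple of $d$ with $c^\mu\ge\nu^3$. Then $\mu=O(L/\log L)$, so $q^\mu=\mathrm{poly}(\nu)$. All answers are padded to lie in $\Sigma=\mathbb F^{2c^2}$, which has size $\nu^{o(1)}$.

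### 5.1 A Colored Sumcheck Protocol

Let $P:\mathbb F^d\to\mathbb F^2$ be a polynomial map of degree less than $2c$ in each variable. For a prefix $x\in\mathbb F^i$, write $P(x)=\sum_{w\in H^{d-i}}P(xw)$, where juxtaposition denotes concatenation. A *claim* $(x,z)$ states that $P(x)=z$.

Fix distinct field elements $\alpha_1,\dots,\alpha_{c^2},\beta_1,\dots,\beta_c$, and disjoint sets $E_1,\dots,E_c\subseteq\mathbb F$ that avoid them. All $E_l$ have the same size $E$, a power of two in $[8c^3d,16c^3d)$.

> **Procedure $\mathsf{Sum}_i(x,z)$.** It outputs $c$ claims $(xy_l,z_l)$ with $y_l\in\mathbb F^{B^i}$.
>
> If $i=0$, the prover supplies values $(z_w)_{w\in H}$ with sum $z$. Output the claims $(xw,z_w)$.
>
> If $i\ge1$, start with $c$ copies of $(x,z)$ as the current claims. For $s=1,\dots,B$:
> 1. Apply $\mathsf{Sum}_{i-1}$ to each current claim. This gives $c^2$ claims $(xu_j,z_j)$ with $u_j\in\mathbb F^{sB^{i-1}}$.
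> 2. Pass these claims through a *gate* of *color* $(i,s\bmod 2)$:
>    - The coin of the gate consists of *challenges* $\xi_l\in E_l$ and *outputs* $y_l\in\mathbb F^{sB^{i-1}}$, for $l\in[c]$.
>    - Its *curve* $\gamma$ is the one of degree less than $c^2+c$ with $\gamma(\alpha_j)=u_j$ and $\gamma(\xi_l)=y_l$.
>    - The prover supplies $f:\mathbb F\to\mathbb F^2$ of degree at most $4c^3B^i$ with $f(\alpha_j)=z_j$ for all $j$.
>    - The current claims become $(xy_l,f(\xi_l))$.
>
> Finally, output the current claims.

A *transcript* is a run of $\mathsf{Sum}_h$ from the empty prefix. It specifies the initial claim, all coins and all messages. Its $c$ *final claims* concern points of $\mathbb F^d$.

The *true message* of a gate is $f^\star(\xi)=P(x\,\gamma(\xi))$, which obeys the degree bound. For each choice of coins there is one *honest* transcript, in which all claims and messages are true.

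There are $B(Bc)^{h-i}$ gates of level $i$, each described by $O(c^3B^i)$ field elements. A transcript therefore consists of
$$O(B^{h+1}c^{h+2})=O(d\,c^{2h+2})=O(L/c^{2h+2})\tag{1}$$
field elements.

Call a gate *lucky* if $f\ne f^\star$ but $f(\xi_l)=f^\star(\xi_l)$ for all $l$.

**Claim 5.1.** A transcript with a false initial claim has a lucky gate or a false final claim.

*Proof.* Suppose that no gate is lucky. We show by induction on $i$ that $\mathsf{Sum}_i$ turns a false claim into at least one false claim. This is clear for $i=0$. For $i\ge1$, a false current claim yields a false claim entering the next gate. Then $f\neq f^\star$ at that gate, so a false claim leaves it. ∎

**Claim 5.2.** The prefix $x$ and the points $u_j$ of a gate are determined by the outputs of gates of other colors.

*Proof.* Consider the $s$-th gate in a call of $\mathsf{Sum}_i$. Its prefix consists of outputs of gates of higher levels. Each $u_j$ has two parts. The first is an output of gate $s-1$ of the same call, or is empty if $s=1$. The second is an output of a gate of level $i-1$, or an element of $H$ if $i=1$. ∎

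**Probes.** The *shape* of a gate is $(\gamma(\beta_1),\dots,\gamma(\beta_c))$. Given the points $u_j$, the shape determines the curve. We add a color $0$ that no gate has, so there are $2h+1$ colors.

A *probe of color $\kappa$* consists of the following independent choices.

- For each gate whose color is not $\kappa$, a uniform coin.
- For each gate of color $\kappa$, a uniform shape and a table $X(\xi,z)$ indexed by $\xi\in\bigcup_lE_l$ and $z\in\mathbb F^2$. The entries are independent exponential variables of mean $E$.

A transcript *matches* the probe if it has these coins and shapes and, at each gate of color $\kappa$,
$$\xi_l=\arg\min_{\xi\in E_l}X(\xi,f(\xi))\qquad\text{for all }l\in[c].\tag{2}$$

**Lemma 5.3.** For every color, a fixed transcript matches with probability equal to the inverse of the number of coin sequences. Almost every probe matches exactly one honest transcript.

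*Proof.* A gate has as many shapes as tuples of outputs, and the minimizers in (2) are uniform and independent. This gives the first statement.

By Claim 5.2, a probe determines the prefix, the curve and hence the true message of every gate of color $\kappa$. In an honest transcript, (2) then fixes the challenges of these gates, and the curves fix their outputs. The resulting honest transcript matches the probe. ∎

The *score* of a gate of color $\kappa$ is $\sum_{l}\min_{\xi\in E_l}X(\xi,f^\star(\xi))$. As just noted, it depends only on the probe and on $P$. Call a probe *bad* if some score is less than $0.8c$.

**Lemma 5.4.** A probe is bad with probability $e^{-\Omega(c)}$. If a transcript has a lucky gate of color $\kappa$, then a probe of color $\kappa$, conditioned on matching it, is bad with probability at least $1/2$.

*Proof.* Each score is a sum of $c$ independent exponentials of mean 1. There are $O(L)$ gates and $c=L^{\Omega(1)}$, so a Chernoff bound and a union bound give the first statement.

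Now condition on a match and consider the lucky gate. For each $l$, the minimum of $X(\xi,f(\xi))$ over $E_l$ is independent of the minimizer, so it is still exponential of rate 1. Since the gate is lucky, this minimum equals $X(\xi_l,f^\star(\xi_l))$.

The polynomials $f$ and $f^\star$ agree on at most $4c^3d\le E/2$ points. At the other points of $E_l$, the entries $X(\xi,f^\star(\xi))$ are independent of the entries that appear in (2). Their minimum has rate at least $1/2$.

So the score is at most a sum of $c$ independent exponentials, each of rate at least $3/2$. This sum has mean at most $2c/3$ and variance at most $c$. Chebyshev's inequality finishes the proof. ∎

### 5.2 Tests for a Quadratic Circuit

Suppose that we want one output bit $o$ of a circuit of width $\nu^3$ and depth $\lceil L^b\rceil$. Pad the circuit so that the positions are indexed by $H^\mu$. Append a layer that copies $o$ to all positions, and let $r$ be the new depth.

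Let $\hat V_t$ and $\hat C_t$ be the polynomial extensions of degree less than $c$ in each variable. Define
$$Q_t(g,g',u,u')=\big(\hat C_t(g,u,u'),\ \hat C_t(g',u,u')\big)\cdot\hat V_{t-1}(u)\,\hat V_{t-1}(u').$$
This map has degree less than $2c$ in each variable. By uniqueness of the extensions,
$$\big(\hat V_t(g),\hat V_t(g')\big)=\sum_{u,u'\in H^\mu}Q_t(g,g',u,u')\qquad\text{for all }g,g'\in\mathbb F^\mu.\tag{3}$$

For $0\le i\le2\mu/d$, let $A_{t,i}=\mathbb F^{2\mu+id}$, with $\mathrm{val}(x)=\sum_{w\in H^{2\mu-id}}Q_t(xw)$. By (3), the queries in $A_{t,0}$ ask for two values of $\hat V_t$. We define $A_{0,0}$ to ask for two values of $\hat V_0$.

For $i<2\mu/d$ and $x\in A_{t,i}$, define $P_x(u)=\mathrm{val}(xu)$ on $\mathbb F^d$. Let $A'_{t,i}$ consist of all tuples $(x,u_1,\dots,u_{c^2})$ with $u_j\in\mathbb F^d$. The answer to such a tuple is $(P_x(u_j))_j$.

We use three tests.

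**The block test, from $A_{t,i}$ to $A'_{t,i}$.** A certificate for $x$ consists of $c$ groups of $2h+1$ transcripts for $P_x$. All of them have the same initial claim, which is the claim of the certificate. Its coin consists of all their coins.

A probe assigns the $2h+1$ colors to the positions in each group by an independent uniform bijection. It then draws, for each position, an independent probe of the assigned color. It matches the certificate if every position matches, and it is bad if some position is bad.

A probe of color 0 fixes all coins, so it fixes $c$ independent uniform final points. The child consists of $x$ and the $c^2$ final points of the positions of color 0. The certificate asserts the corresponding final claims.

**Lemma 5.5.** The block test has error at most $\eta$.

*Proof.* Uniformity is immediate. Lemma 5.3 gives the matching probability and completeness. By Lemma 5.4, a probe is bad with probability $e^{-\Omega(c)}\le\eta$.

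Fix a certificate with a false claim and condition on a match. The matching probability does not depend on the colors, so the bijections remain uniform and the groups remain independent.

Apply Claim 5.1 to the first transcript of a group. If it has a false final claim and receives color 0, the assertion is false. If it has a lucky gate and receives the color of that gate, the probe is bad with probability at least $1/2$.

Thus each group makes the assertion false or the probe bad with probability at least $1/(4h+2)$. The probability that no group does so is at most $(1-1/(4h+2))^c\le\eta$. ∎

**The curve test, from $A'_{t,i}$ to $A_{t,i+1}$.** A coin is a point $y\in\mathbb F^d$. It defines the curve $\gamma$ of degree at most $c^2$ with $\gamma(\alpha_j)=u_j$ and $\gamma(\beta_1)=y$. A certificate is a coin together with a polynomial $f:\mathbb F\to\mathbb F^2$ of degree at most $2c^3d$. It claims $(f(\alpha_j))_j$.

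A probe is a uniform coin and a uniform $\xi\in\mathbb F\setminus\{\alpha_1,\dots,\alpha_{c^2}\}$. It matches the certificates with the same coin. The child is $x\gamma(\xi)$ and the assertion is $f(\xi)$.

The point $\gamma(\xi)$ is uniform, and the honest message is $P_x\circ\gamma$. A certificate with a false claim has $f\ne P_x\circ\gamma$. The error is therefore at most $2c^3d/(q-c^2)\le\eta$, with no bad probes.

**The product test, from $A_{t,2\mu/d}$ to $A_{t-1,0}$.** There is one coin and one probe. The child of $(g,g',u,u')$ is $(u,u')$. A certificate is a pair $(z,z')\in\mathbb F^2$. It asserts this pair and claims $(\hat C_t(g,u,u'),\hat C_t(g',u,u'))\cdot zz'$. A true assertion implies a true claim, so the error is zero.

**The chain.** These tests lead from $A_{r,0}$ to $A_{0,0}$ in
$$T=r(4\mu/d+1)=O(L^{b+4/h})=o(L^{a/2})$$
steps. Every answer in $A_{r,0}$ is $(o,o)$, and we take $z^\star=(1,1)$.

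Each query set has size $\mathrm{poly}(\nu)$. By (1), each certificate has $o(L)$ bits. All query sets and coin sets have sizes that are powers of two, so tags give every level the same number $\Lambda=\mathrm{poly}(\nu)$ of slots.

Theorem 1 now applies. It gives a system $\mathcal G$ with $\mathrm{poly}(\nu)$ sets, whose gap
$$\theta=\frac1{350(T+1)^2}$$
satisfies $L^{-a}=o(\theta)$.

### 5.3 From Fractional to Integral Solutions

Let $K=\lceil L^a\rceil$. By Fact 2.3 there is a constant $\beta>0$ such that every formula $\psi$ of length $\lfloor\nu^\beta\rfloor$ yields a label cover instance of size at most $\nu^{1/4}$. Its value is 1 if $\psi$ is satisfiable and at most $K^{-9}$ otherwise.

The next lemma is Feige's reduction [13], in a form that covers all budgets.

**Lemma 5.6.** There are a weighted set system $\mathcal F(\psi)$ and an integer $k_1$ with the following properties.

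1. If $\psi$ is satisfiable, then some $k_1$ sets cover every element.
2. Otherwise, for every $x\ge0$, any family of at most $xk_1$ sets covers measure at most $1-e^{-x}+3/K$.

*Proof.* Let $k_1$ be the number of edges. There is a set $(e',\ell)$ for each edge $e'$ and label $\ell$. An element is drawn as follows.

- Choose a right vertex with probability proportional to its degree, and $K$ independent uniform edges $e_1,\dots,e_K$ at it.
- For each $i$, choose a uniform edge $e'_i$ at the left endpoint of $e_i$.
- Choose a uniform function $\varphi$ from labels to $[K]$.

The element lies in $(e',\ell)$ if $e'=e'_i$ and $\varphi(\pi_{e_i}(\ell))=i$ for some $i$.

Given a satisfying labeling, take for each $e'$ the label of its left endpoint. All $K$ projections are then equal, so one of these sets covers the element.

For the second part, we may assume $x\le K$. Let $\mathcal L_{e'}$ be the list of labels chosen for $e'$, and let $Y_i=\pi_{e_i}(\mathcal L_{e'_i})$. Each $e'_i$ is uniform, so $\mathbb E|\mathcal L_{e'_i}|\le x$.

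We first show that the $Y_i$ are pairwise disjoint except with probability $2/K$. By Markov's inequality, one of the $K$ lists is longer than $K^3$ with probability at most $1/K$.

Now label each left vertex by a random label from the list of a random incident edge. Label each right vertex by the projection, along a random incident edge, of an independent label drawn in the same way. The expected value of this labeling is at least $K^{-6}$ times the probability that $Y_1\cap Y_2\neq\emptyset$ and both lists have size at most $K^3$. That probability is therefore at most $K^{-3}$. A union bound over pairs adds at most $1/K$.

If the $Y_i$ are disjoint, the element is uncovered with probability $(1-1/K)^{\sum_i|Y_i|}$ over $\varphi$. By Jensen's inequality, the uncovered measure is at least $(1-1/K)^{Kx}-2/K\ge e^{-x}-3/K$. ∎

### 5.4 Proof of Theorem 2

Form the product of $\mathcal G$ and $\mathcal F(\psi)$. Its elements are independent pairs, its sets are all products $S\times S'$, and its budget is $k=k_0k_1$. If $o=1$ and $\psi$ is satisfiable, then $k$ sets cover almost everything.

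Suppose instead that $o=0$ and $\psi$ is unsatisfiable, and fix $k$ product sets. Let $k_1y_S$ be the number of them whose first factor is $S$, so that $|y|\le k_0$. For each element $v$ of $\mathcal G$, the chosen sets whose first factor contains $v$ have at most $k_1y(v)$ second factors. By Lemma 5.6 and Theorem 1, the covered measure is at most
$$\mathbb E_v\big[1-e^{-y(v)}\big]+3/K\le1-1/e-3\theta/4 .$$

Sample $n=\mathrm{poly}(\nu)\ge\nu$ elements to obtain an ordinary instance. In the first case, $\mathrm{opt}=n$. In the second case, Hoeffding's inequality and a union bound over all families of sets give $\mathrm{opt}\le(1-1/e-\theta/2)n$ with probability $1-o(1)$. Since $\log^{-a}N\le L^{-a}<\theta/2$, the assumed algorithm distinguishes the two cases.

**Building the instance.** This takes $O(1)$ rounds with memory $\sqrt\nu$.

- The tables of $\hat V_0$ and of each $\hat C_t$ have polynomial size. Each entry is an explicit linear combination of input bits.
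- For a table $X$, only the order of its entries matters for membership. This order is a uniform permutation of polylogarithmically many items.
- An element can therefore be sampled, with negligible error, and stored on one machine. The label cover instance also fits on a machine.
- Whether an element lies in a set is determined by their descriptions, the label cover instance and $O(1)$ entries of $\hat V_0$ and the $\hat C_t$.

In particular, the construction never uses $\hat V_t$ for $t>0$. We have $N\le\nu^C$ for a constant $C=C(a,b)$, and we set $\delta=1/(4C)$.

**Choosing the formulas.** Let $\mathrm{acc}(\psi,\mathcal C)$ be the probability that this procedure reports the first case on formula $\psi$ and circuit $\mathcal C$. After a constant number of parallel repetitions, this probability is at least $0.99$ in the first case and at most $0.01$ in the second.

Apply the minimax theorem to the matrix $\mathrm{acc}$, restricted to satisfiable formulas and to circuits with $o=0$. The matrix has $2^{\mathrm{poly}(\nu)}$ rows and columns. By sampling, as in [23], each optimal strategy can be replaced by a multiset of polynomial size at an additive cost of $0.1$. Hence one of the following holds.

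(i) There is a polynomial-size multiset of circuits with $o=0$ on which every satisfiable $\psi$ has average acceptance at least $0.4$. Unsatisfiable formulas have average acceptance at most $0.01$. Since the algorithm is efficient, we get a polynomial-size randomized circuit for SAT on length $\lfloor\nu^\beta\rfloor$, and hence a deterministic one.

(ii) There is a polynomial-size multiset of satisfiable formulas on which every circuit with $o=0$ has average acceptance at most $0.6$. Circuits with $o=1$ have average acceptance at least $0.99$. Give this multiset to the machines as advice. Running $O(\log\nu)$ parallel trials for each output bit evaluates the circuit in $\rho(\nu^C)+O(1)$ rounds.

If (i) holds for all large even $\nu$, then $\mathsf{NP}\subseteq\mathsf{P/poly}$. Otherwise (ii) holds infinitely often. ∎

## 6 A MapReduce Algorithm for Maximum Coverage

The following theorem formalizes Result 2.

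**Theorem 3.** For every constant $\delta>0$ and every $\varepsilon\in[1/\log N,1/10]$, there is an efficient algorithm that with high probability achieves ratio $1-1/e-O(\varepsilon)$ in $O(\varepsilon^{-6}\sqrt{\log N}\log\log N)$ rounds. It uses memory $O(N^\delta)$ per machine and $O(N^{1+\delta})$ in total.

Remove empty sets and uncoverable elements, and assume $1\le k\le m$. Let $p=1+1/\varepsilon$ and define
$$w(x)=\min\{1,x^{-p}\},\qquad f(x)=\int_0^xw,\qquad F(y)=\sum_vf(y(v)).$$
The function $f$ is concave, and $\min\{1,x\}\le f(x)\le(1+\varepsilon)\min\{1,x\}$. The partial derivatives of $F$ are $g_S=\sum_{v\in S}w(y(v))$. For a price $\tau$, let
$$\Phi(y)=F(y)-\tau|y|,\qquad G(y)=F(y)-(1-4\varepsilon)\tau|y|.$$

> **Algorithm $\mathsf{Balance}(\tau)$.** Let $\zeta=\varepsilon/p$ and $y_{\min}=\varepsilon/(4nm)$.
> 1. Set $y_S=y_{\min}$ for every set $S$.
> 2. Run $\Theta(\varepsilon^{-4})$ epochs of $J=\Theta(\varepsilon^{-2}\log N)$ steps each. In a step, every set $S$ does the following in parallel:
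>    - It obtains an estimate $\tilde g_S\in[e^{-\varepsilon}g_S,\,e^{\varepsilon}g_S]$.
>    - If $\tilde g_S\ge e^{3\varepsilon}\tau$, it *rises*: $y_S\gets e^{\zeta}y_S$.
>    - If $\tilde g_S\le e^{-3\varepsilon}\tau$ and $y_S>y_{\min}$, it *falls*: $y_S\gets e^{-\zeta}y_S$.
> 3. Among the vectors at the starts of epochs, return one that maximizes $G$.

We run $\mathsf{Balance}$ in parallel for the prices $4n,\ 4ne^{-\varepsilon},\ 4ne^{-2\varepsilon},\dots$, stopping at the first one below $\varepsilon/k$.

### 6.1 The Approximation Guarantee

**Claim 6.1.** In each step, $\Phi$ increases by at least
$$\max\Big\{\frac\varepsilon2\sum_v\big|\Delta f(y(v))\big|,\ \ \frac{\varepsilon\zeta}4\,\tau\sum_{S\text{ falls}}y_S\Big\},$$
where $\Delta$ denotes the change in that step. In particular, $\Phi\ge-\varepsilon$ throughout.

*Proof.* Move along the segment from the old vector to the new one. Each $g_S$ stays within a factor $e^{p\zeta}=e^\varepsilon$ of its old value. So $g_S\ge e^\varepsilon\tau$ for a rising set and $g_S\le e^{-\varepsilon}\tau$ for a falling set. Therefore
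$$\dot\Phi=\sum_S(g_S-\tau)\dot y_S\ge\frac\varepsilon2\sum_S\max\{g_S,\tau\}\,|\dot y_S| .$$
Integrate, using $\sum_Sg_S|\dot y_S|\ge\sum_vw(y(v))|\dot y(v)|$ for the first bound and $1-e^{-\zeta}\ge\zeta/2$ for the second. Initially, $\Phi\ge-\tau my_{\min}\ge-\varepsilon$. ∎

**Lemma 6.2.** The returned vector satisfies $G(y)\ge(1-2\varepsilon)\,\mathrm{opt}-e^{4\varepsilon}\tau k$.

*Proof.* Consider an epoch that starts at $y$ and increases $\Phi$ by $\Gamma$. Let $x_v$ be the largest load of $v$ during the epoch.

A set can rise only while $y_S\le\max\{1,n/\tau\}$, so it cannot rise $J$ times in a row. In a step where it does not rise, $g_S\le e^{4\varepsilon}\tau$. Since $w$ is nonincreasing, $\sum_{v\in S}w(x_v)\le e^{4\varepsilon}\tau$ for every $S$.

Define $\chi(x)=f(x)-xw(x)$. A direct calculation gives $\chi(x)=p\cdot\max\{f(x)-1,0\}$. Let $y^\star$ be the indicator vector of an optimal solution. By concavity,
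$$\mathrm{opt}\le F(y^\star)\le\sum_v\big(\chi(x_v)+w(x_v)\,y^\star(v)\big)\le\sum_v\chi(x_v)+e^{4\varepsilon}\tau k .$$
By Claim 6.1,
$$\sum_v\chi(x_v)\le\sum_v\chi(y(v))+\frac{2p}\varepsilon\Gamma=F(y)-\sum_Sy_Sg_S+\frac{2p}\varepsilon\Gamma .$$

A set that does not fall in the first step of the epoch has $y_S=y_{\min}$ or $g_S\ge(1-4\varepsilon)\tau$. Claim 6.1 bounds the total weight of the sets that do fall. Combining these facts gives
$$\mathrm{opt}\le G(y)+e^{4\varepsilon}\tau k+\varepsilon+O(\varepsilon^{-3})\,\Gamma .$$

Suppose that the lemma fails. Since $\mathrm{opt}\ge1$, every epoch then has $\Gamma=\Omega(\varepsilon^4\,\mathrm{opt})$. But $-\varepsilon\le\Phi\le G<\mathrm{opt}$ at the start of every epoch. This is impossible if the number of epochs is a large enough multiple of $\varepsilon^{-4}$. ∎

**Lemma 6.3.** From the returned vectors we can compute a vector $z$ with $|z|\le k$ and $F(z)\ge(1-O(\varepsilon))\,\mathrm{opt}$.

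*Proof.* At price $4n$, the bound $\Phi\ge-\varepsilon$ forces $|y|\le1\le k$. If the smallest price also gives $|y|\le k$, then Lemma 6.2 shows that its vector works.

Otherwise, there are consecutive prices $\tau$ and $\tau'=e^{-\varepsilon}\tau$ whose vectors have $|y|\le k<|y'|$. Let $z$ be their convex combination with $|z|=k$. Concavity and Lemma 6.2 give
$$F(z)\ge(1-2\varepsilon)\,\mathrm{opt}-e^{4\varepsilon}\tau k+(1-4\varepsilon)\tau'k=(1-2\varepsilon)\,\mathrm{opt}-O(\varepsilon)\,\tau'k .$$
This suffices when $\tau'k\le\mathrm{opt}$. In the other case, concavity and $\Phi\ge-\varepsilon$ give $F(z)\ge\tau'k-\varepsilon\ge(1-\varepsilon)\,\mathrm{opt}$. ∎

Now make $k$ independent draws, each picking $S$ with probability $z_S/k$. An element $v$ is covered with probability at least
$$1-e^{-z(v)}\ge\frac{1-1/e}{1+\varepsilon}\,f(z(v)).$$
The coverage never exceeds $\mathrm{opt}$. So the best of $O(\varepsilon^{-1}\log N)$ parallel trials achieves ratio $1-1/e-O(\varepsilon)$ with high probability. Lemma 6.3 and this rounding take $O(1)$ rounds.

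### 6.2 The Round Complexity

Divide the $O(\varepsilon^{-6}\log N)$ steps into phases of $s=\lfloor\kappa\sqrt{\log N}\rfloor$ steps, for a small constant $\kappa=\kappa(\delta)$. At the start of a phase, compute the current weights $y^0_S$, loads $y^0(v)$ and derivatives $g^0_S$. Then draw the following independent samples for every step of the phase.

- Each element $v$ draws $D$ sets containing it, with probabilities $y^0_S/y^0(v)$.
- Each set $S$ draws $D$ of its elements, with probabilities $w(y^0(v))/g^0_S$.

In that step we use the estimates
$$\tilde y(v)=y^0(v)\cdot\operatorname{avg}\frac{y_S}{y^0_S},\qquad \tilde g_S=g^0_S\cdot\operatorname{avg}\frac{w(\tilde y(v))}{w(y^0(v))},$$
where the averages are over the samples.

The samples of a step are independent of the weights before it. So the first estimate is unbiased, and the second would be unbiased with $y(v)$ in place of $\tilde y(v)$. The true ratios all lie in $[e^{-\varepsilon s},e^{\varepsilon s}]$.

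For $D=\Theta(e^{2\varepsilon s}\varepsilon^{-4}\log N)$, a Chernoff bound shows that both unbiased estimates are accurate within a factor $e^{\zeta/2}$, with high probability. Replacing $y(v)$ by $\tilde y(v)$ costs a further factor of at most $e^{p\zeta/2}=e^{\varepsilon/2}$. Thus $\tilde g_S$ has the required accuracy.

The weight of a set after a step depends on at most $D^2+1$ weights before the step, and these dependencies are known when the phase starts. Over the whole phase, a set therefore depends on $(D^2+1)^{O(s)}=2^{O(s^2)}\le N^{\delta/3}$ items, if $\kappa$ is small enough.

Each pair of a set and a step collects its dependencies by repeated doubling, in $O(\log s)$ rounds. The phase is then simulated locally. The total memory is $O(N^{1+\delta})$. There are $O(\varepsilon^{-6}\sqrt{\log N})$ phases, which proves Theorem 3. ∎

## 7 Further Consequences

**Unbounded local computation.** Greedy and LP rounding achieve their ratio against the fractional optimum $\max_{|y|\le k}\sum_v\min\{1,y(v)\}$. For algorithms with this guarantee, the second assumption of Result 1 is not needed.

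**Corollary 4.** Assume only Conjecture 2.1. The bounds of Result 1 hold for every fully scalable algorithm, efficient or not, that returns $k$ sets covering at least $1-1/e-\log^{-a}N$ times the fractional optimum.

*Proof.* Replace $\mathcal F(\psi)$ by the following fixed system with $k_1=K$. An element is a uniform $K$-subset of $[K^2]$, and set $i$ contains the elements that include $i$. Weight $1/K$ on each set gives every element load 1.

For $x\le K-1$, any $xK$ sets leave measure at least $(1-x/(K-1))^K\ge e^{-x}-O(1/K)$ uncovered. The final bound is trivial for larger $x$.

So the instance of Section 5.4 has fractional optimum $n$ when $o=1$, and $\mathrm{opt}\le(1-1/e-\theta/2)n$ when $o=0$. The algorithm distinguishes these cases directly, with no minimax step. ∎

**Beyond logarithmic depth.** Theorem 2 holds for all constants $a$ and $b<a/2$, and a quadratic layer can simulate a layer of NAND gates. This gives the following.

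**Corollary 5.** Suppose that $\mathsf{NP}\not\subseteq\mathsf{P/poly}$ and that an efficient, fully scalable algorithm achieves ratio $1-1/e$ in $O(\log^iN)$ rounds. Then for every constant $b$, and for infinitely many $\nu$, Boolean circuits of size $\nu$ and depth $\log^b\nu$ can be evaluated non-uniformly in $O(\log^i\nu)$ rounds with memory $\sqrt\nu$.
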